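\documentclass[aps,pra,amsmath,amssymb]{revtex4}

\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\enq}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\title{Topological surface flat bands in disordered checkerboard-like lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the surface flat bands of checkerboard-like lattices survive bulk hopping disorder in the semi-metallic phases, where neither a gap nor momentum conservation protects them. For any chiral lattice of finite range and any surface orientation, the density of zero-energy surface states, counted with the sign of their sublattice, lies between the left and right derivatives of a convex bulk function. The only spectral requirement is that $\ln|E|$ be integrable against the bulk density of states, so that metals are included. For the checkerboard lattices this gives an explicit sufficient criterion for a flat band, which does not require weak disorder. For nondegenerate nodes and independent bond disorder of strength $\lambda$ with a bounded probability density, the density of flat band states changes by at most $O(\lambda\ln(1/\lambda))$. The flat band stays on one sublattice, and its depth profile and momentum distribution converge to those of the clean lattice.
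\end{abstract}

\maketitle

\section{Introduction}

Topological phases of matter are recognized by surface states whose presence is dictated by an invariant of the bulk \cite{Hasan,Chiu}. In an insulator the energy gap keeps this invariant fixed under weak perturbations. Topological semi-metals carry surface states as well, but they have no gap, and their invariants are usually defined separately for each momentum along the surface.

Cold atoms give access to both situations. The Zak phase of a dimerized optical lattice has been measured \cite{Atala}, a nodal-line semi-metal has been realized \cite{Song}, and hopping disorder of adjustable strength has been added to a chiral atomic wire \cite{Meier}.

Here we are concerned with surface flat bands, that is, with zero-energy surface states whose number is proportional to the surface area. In a periodic system with chiral symmetry they are counted by a momentum dependent winding number \cite{RyuHatsugai,Matsuura}. Paananen and Dahm \cite{PD} proposed two-dimensional (2D) and three-dimensional (3D) checkerboard-like optical lattices with such bands, and derived criteria for their existence and location. Closely related 2D lattices have since been analyzed \cite{Li} and built as electrical circuits \cite{Yang}. These criteria presuppose translation invariance. In a semi-metal, bulk disorder mixes momenta with different winding numbers and couples the flat band to bulk states of the same energy. Chiral symmetry alone does not say how many states then remain at zero energy.

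For disordered chiral systems the bulk-boundary correspondence has been proved for gapped insulators \cite{Prodan} and for localized chains \cite{Graf}. The most general result we know is that of Schulz-Baldes and Stoiber \cite{SBS}. They showed that the signed density of zero-energy surface states equals a weak winding number if the bulk has a gap, a mobility gap, or a pseudogap. The last condition means that the number of states per volume with $|E|\le\epsilon$ is $O(\epsilon^\gamma)$ with $\gamma>3/2$. It covers clean semi-metals with a disordered surface. None of the three conditions is expected to hold for a semi-metal with weak bulk hopping disorder. In 2D the density of states is predicted to diverge at $E=0$ \cite{Gade}, and in 3D simulations find a diffusive metal \cite{Luo,Xiao,Silva}. In this regime the evidence for the survival of the flat band has been numerical \cite{Kasturirangan,Xiao,Silva}.

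In this work we give a proof, which has two parts. First, we count the zero-energy states of a half-space by the slope of a bulk determinant in an imaginary gauge field, without a gap of any of the three kinds. Second, we show that this determinant is continuous when disorder is switched on. Both parts apply to general chiral lattices in any dimension. For the checkerboard lattices we obtain in addition an explicit criterion that allows strong disorder, and we show that weak disorder preserves the location of the flat bands found in Ref.~\cite{PD}.

\section{Models}

\subsection{Periodic model}

We divide the hypercubic lattice $\mathbb{Z}^d$, $d\ge2$, into its even sites $a\in A$ and its odd sites $b\in B$. The single particle Hamiltonian is
\beq
\label{eq:H}
H=\begin{pmatrix}0&D^\dagger\\ D&0\end{pmatrix},
\enq
where the block $D$ maps wave functions on $A$ to wave functions on $B$,
\beq
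\label{eq:D}
(D\psi)(b)=-\sum_{\alpha}\big[J_{1,\alpha}\psi(b+e_\alpha)+J_{2,\alpha}\psi(b-e_\alpha)\big].
\enq
For $d=2$ and $d=3$ these are the lattices of Ref.~\cite{PD}, up to the names of the sublattices. In the primitive cell the block is the scalar
\[
F({\bf q})=-\sum_\alpha\big(J_{1,\alpha}e^{iq_\alpha}+J_{2,\alpha}e^{-iq_\alpha}\big).
\]

Let the hoppings be real with $J_{1,x}>J_{2,x}\ge0$, and consider the half-space $x>0$. At fixed transverse momentum ${\bf q}_\perp$ the equation $D\psi=0$ is a recursion in $x$ with two characteristic roots, whose product is $J_{2,x}/J_{1,x}$. The solution that obeys the boundary condition decays only if both roots lie inside the unit circle. This happens when the ellipse $q_x\mapsto F({\bf q})$ encloses the origin, which is the condition $|V|<1$ with
\beq
\label{eq:V}
V({\bf q}_\perp)=\sum_{\alpha\ne x}\left[\frac{J_{1,\alpha}+J_{2,\alpha}}{J_{1,x}+J_{2,x}}\cos q_\alpha+i\,\frac{J_{1,\alpha}-J_{2,\alpha}}{J_{1,x}-J_{2,x}}\sin q_\alpha\right].
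\enq
On sublattice $B$ the moduli of the roots are inverted, and there is no decaying solution. This is the criterion of Ref.~\cite{PD}. The number of flat band states per surface site is
\beq
\label{eq:n0}
n_0=\frac12\int_{[-\pi,\pi]^{d-1}}\frac{d^{d-1}q_\perp}{(2\pi)^{d-1}}\,\Theta\big(1-|V({\bf q}_\perp)|\big),
\enq
where the factor $1/2$ accounts for the equivalence of ${\bf q}_\perp$ and ${\bf q}_\perp+(\pi,\dots,\pi)$.

We exclude the degenerate case $|V|\equiv1$, so that $|V|=1$ only on a set of measure zero. Jensen's formula then turns Eq.~\eqref{eq:n0} into
\beq
\label{eq:R0}
n_0=R_0'(0),\qquad R_0(\mu)=\frac12\int_{[-\pi,\pi]^d}\frac{d^dq}{(2\pi)^d}\,\ln|F({\bf q}-i\mu e_x)|.
\enq
Up to normalization, $R_0$ is the Ronkin function of $F$ \cite{Passare}, which is also used in non-Hermitian band theory \cite{Wang}. This form of the criterion can be carried over to disordered lattices.

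\subsection{Disordered model}

We now allow $A$ and $B$ to be any two sets of sites in $\mathbb{R}^d$ with a common lattice of periods and the same density $\rho$. The Hamiltonian has the form \eqref{eq:H}. The matrix elements $D(b,a)$ are complex random variables, which are uniformly bounded and vanish for $|a-b|>r$. We assume only that their joint distribution is invariant under lattice translations, so correlated and quasiperiodic disorder are included.

The coordinate $x$ may point in any direction, rational or not. To treat all directions alike, we displace the whole lattice by a vector that is uniformly distributed over the unit cell. The average $\E$ includes this displacement, and the distribution becomes invariant under all translations of $\mathbb{R}^d$. If a plane has inequivalent terminations, we thereby average over them. For a checkerboard lattice cut perpendicular to an axis all terminations are equivalent, and $\rho=1/2$, $r=1$.

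Following Hatano and Nelson \cite{Hatano} we introduce an imaginary gauge field,
\beq
D_\mu(b,a)=e^{\mu(x_a-x_b)}D(b,a).
\enq
With $\tau$ the mean trace per unit volume, we define
\beq
\label{eq:R}
R(\mu)=\tfrac12\,\tau\big[\ln(D_\mu D_\mu^\dagger)\big].
\enq
This is the logarithm of a Fuglede-Kadison determinant \cite{FK}, and it reduces to $R_0$ in the periodic case. We have $R(0)>-\infty$ exactly if $\ln|E|$ is integrable against the density of states of $H$. This allows a finite density of states at $E=0$, any integrable power law, and even the Dyson singularity $|E|^{-1}|\ln|E||^{-3}$.

Let $D_+$ be the restriction of $D$ to the half-space $x>0$. We allow any uniformly bounded change of $D_+$ within a surface layer $0<x\le\ell$, where $\ell\ge r$, provided the joint distribution stays invariant under translations along the surface. An operator is called covariant if it is translated together with the disorder under these translations. Its mean trace per unit area is $\T(X)=\E\Tr(\chi X\chi)$, where $\chi$ restricts to a column of unit cross section perpendicular to the surface. For a closed subspace with covariant projector $P$ we write $\dim$ for $\T(P)$. The densities of square summable zero-energy states on the two sublattices, and their difference, are
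\beq
n_A=\dim\ker D_+,\qquad n_B=\dim\ker D_+^\dagger,\qquad \nu=n_A-n_B .
\enq

Our first result is the following. \emph{If $R(0)>-\infty$, then $R$ is finite and convex, $n_A$ and $n_B$ are finite, and for every $\mu>0$}
\beq
\label{eq:main}
\frac{R(0)-R(-\mu)}{\mu}\;\le\;\nu\;\le\;\frac{R(\mu)-R(0)}{\mu}.
\enq
\emph{In particular, $\nu=R'(0)$ whenever this derivative exists.}

For a wire of finite cross section, relations of this kind follow from the Lyapunov exponents of the transfer matrix \cite{Molinari,Graf,Xiao}. They do not show that normalizable states remain when the cross section is infinite, because the weight of the states could move away from the surface in that limit. We therefore work directly in the half-space.

For a bounded region $\Lambda$, let $\chi_\Lambda$ restrict to the sites in $\Lambda$, and define the finite Gram matrix and its mean logarithmic determinant by
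\beq
G_\Lambda(D)=\chi_\Lambda DD^\dagger\chi_\Lambda,\qquad g(D,\Lambda)=\tfrac12\,\E\ln\Det G_\Lambda(D).
\enq
In Appendix \ref{App:det} we show that
\beq
\label{eq:volume}
g(D_\mu,\Lambda)\ge|\Lambda|R(\mu),\qquad \lim_{\Lambda}\,g(D_\mu,\Lambda)/|\Lambda|=R(\mu),
\enq
where the limit is over boxes all of whose sides tend to infinity. We also show there that $R$ is finite and convex, and that replacing $D$ by $D^\dagger$ turns $R(\mu)$ into $R(-\mu)$. This replacement reverses the sign of $\nu$, so it suffices to prove the left inequality in \eqref{eq:main}.

We first count solutions without imposing a boundary condition. Let $\K$ be the space of square summable $\psi$ on the $A$ sites with $x>-r$ that satisfy $(D\psi)(b)=0$ for all $x_b>0$, and let $Q$ be its projector. Then $\Pi=\chi_{x>-r}-Q$ projects onto the closed span of the vectors $D^\dagger|b\rangle$ with $x_b>0$. Let $\Pi_\Lambda$ project onto the span of those with $b\in\Lambda=(0,N]\times S$, where $S$ is a cube parallel to the surface. For $L>r$ we introduce the weight
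\beq
h(x)=\mu\max(L-x,0).
\enq
By \eqref{eq:volume}, $G_\Lambda(D)$ is almost surely invertible. Hence $Z=D^\dagger\chi_\Lambda G_\Lambda(D)^{-1/2}$ is an isometry with $ZZ^\dagger=\Pi_\Lambda$. Jensen's inequality, applied in an eigenbasis of $Z^\dagger e^{2h}Z$, gives $\ln\Det(Z^\dagger e^{2h}Z)\ge2\Tr(Z^\dagger hZ)$. Written out, this is
\beq
\label{eq:jensen}
\Tr(h\Pi_\Lambda)\le\sum_{b\in\Lambda}h(x_b)+\tfrac12\ln\Det G_\Lambda(e^{-h}De^{h})-\tfrac12\ln\Det G_\Lambda(D).
\enq

The rows of $e^{-h}De^h$ are those of $D_{-\mu}$ for $x_b\le L-r$, and those of $D$ for $x_b>L+r$. The rows in between have norm at most $e^{\mu r}\|D\|$. By the Hadamard-Fischer inequality \cite{Horn}, the determinant of a positive matrix is at most the product of the determinants of its diagonal blocks. We apply this to the three groups of rows, average, and use translation invariance in $x$. For $N\ge L+r$ the result is
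\beq
\label{eq:fischer}
\begin{split}
\E\Tr(h\Pi_\Lambda)\le{}&\rho|S|\int_0^Lh\,dx+g\big(D_{-\mu},(0,L-r]\times S\big)+C|S|\\
&+g\big(D,(0,N-L-r]\times S\big)-g\big(D,(0,N]\times S\big),
\end{split}
\enq
where $C$ depends only on $\mu$, $r$, $\rho$, and the bound on $\|D\|$.

We set $N=j(L+r)$ and take the arithmetic mean over $j=1,\dots,m$. The second line telescopes, and by \eqref{eq:volume} its mean is at most $-(L+r)|S|R(0)$. The left side increases with $j$, so for $m\to\infty$ its mean tends to $\E\Tr(h\Pi_{(0,\infty)\times S})$.

Next we divide by $|S|$ and let $S$ grow. The lower limit of the left side is at least $\T(h\Pi)$. To see this, fix a cube $S_0$. All but a vanishing fraction of the unit columns over $S$ lie at the center of a translate of $S_0$ contained in $S$. Since $\Pi_\Lambda$ increases with $\Lambda$, each of them contributes at least as much as the central column does for $\Pi_{(0,\infty)\times S_0}$. That contribution increases to $\T(h\Pi)$ as $S_0$ grows.

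Finally, $\T(h\Pi)+\T(hQ)=\rho\int_{-r}^Lh\,dx$ and $\int_{-r}^0h\,dx\ge r\mu L$. Thus we arrive at
\beq
\label{eq:hQ}
\T(hQ)\ge\rho r\mu L+(L+r)R(0)-\gamma_L-C,\qquad
\gamma_L=\limsup_{S}\frac{g\big(D_{-\mu},(0,L-r]\times S\big)}{|S|}.
\enq
The left side is at most $\mu(L+r)\dim\K$, and $\gamma_L/L\to R(-\mu)$ by \eqref{eq:volume}. For $L\to\infty$ we get
\beq
\label{eq:dimK}
\dim\K\ge\rho r+\frac{R(0)-R(-\mu)}{\mu}.
\enq

It remains to impose the boundary condition. Invariance along the surface gives $\T(X^\dagger X)=\T(XX^\dagger)$ for covariant $X$. Applied to the partial isometry in the polar decomposition of a bounded covariant map, this yields the usual rank formula: $\dim$ of the domain is the sum of $\dim$ of the kernel and $\dim$ of the closure of the range.

Let $\K'$ be the space of square summable $\psi$ on the half-space with $(D_+\psi)(b)=0$ for $x_b>\ell$. These equations are bulk equations, and they do not involve the sites with $x\le\ell-r$. Hence $\dim\K'=\rho(\ell-r)+\dim\K$. The operator $D_+$ maps $\K'$ into the wave functions on the $B$ sites of the surface layer, a space of dimension $\rho\ell$. The kernel of this map has dimension $n_A$, and its range is orthogonal to $\chi_{x\le\ell}\ker D_+^\dagger$.

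The restriction $\chi_{x\le\ell}$ is injective on $\ker D_+^\dagger$. Indeed, an element that vanishes in the surface layer is annihilated by the bulk operator $D^\dagger$, whose kernel is almost surely trivial because $R(0)>-\infty$. The closure of $\chi_{x\le\ell}\ker D_+^\dagger$ therefore has dimension $n_B$. It follows that $n_B\le\rho\ell$, and by symmetry $n_A\le\rho\ell$. The rank formula gives $\dim\K'\le n_A+\rho\ell-n_B$, that is,
\beq
\label{eq:index}
\nu\ge\dim\K-\rho r .
\enq
Equations \eqref{eq:dimK} and \eqref{eq:index} prove \eqref{eq:main}.

The function $R$ also controls the decay into the bulk. If $\psi$ is a zero mode of $e^{\kappa x}D_+e^{-\kappa x}$ with $\kappa>0$, then $e^{-\kappa x}\psi$ is a zero mode of $D_+$. We apply \eqref{eq:main} to $D_{-\kappa}$ and use the rank formula. The zero modes that decay at least as $e^{-\kappa x}$ then span a space whose dimension is at least the left derivative of $R$ at $-\kappa$.

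Let us apply \eqref{eq:main} to the checkerboard lattice \eqref{eq:D} with random complex hoppings $J_{j,\alpha}(b)$ and a surface perpendicular to the $x$-axis. The rows $b\in\Lambda$ and the columns $b+e_x$ form a square submatrix of $D$. It is triangular if the sites are ordered by $x$, and its diagonal elements are $-J_{1,x}(b)$. The Cauchy-Binet formula therefore gives the first of the following bounds, and Hadamard's inequality gives the second:
\beq
\label{eq:bounds}
R(0)\ge\tfrac12\,\E\ln|J_{1,x}|,\qquad
R(-\mu)\le\tfrac14\,\E\ln\big(|J_{1,x}|^2e^{-2\mu}+|J_{2,x}|^2e^{2\mu}+J_\perp^2\big).
\enq
Here $J_\perp^2=\sum_{\alpha\ne x}(|J_{1,\alpha}|^2+|J_{2,\alpha}|^2)$, and all hoppings belong to the same site $b$. Thus \eqref{eq:main} holds as soon as $\E\ln|J_{1,x}|>-\infty$, and no information about the spectrum is needed.

Under this condition put $p_1=\E|J_{2,x}/J_{1,x}|^2$ and $p_2=\E(J_\perp^2/|J_{1,x}|^2)$. Concavity of the logarithm gives $\nu\ge-\ln(e^{-2\mu}+p_1e^{2\mu}+p_2)/(4\mu)$. For $p_1>0$ the choice $e^{-4\mu}=p_1$ shows that there is a flat band with
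\beq
\label{eq:criterion}
n_A\ge\frac{\ln(2\sqrt{p_1}+p_2)}{\ln p_1}>0\qquad\text{if}\qquad 2\sqrt{p_1}+p_2<1 .
\enq
This criterion reaches into the semi-metallic phases. As an example take $d=3$, $J_{1,x}=1$, $J_{2,x}=0.1$, and all other hoppings equal to $0.4$. Then $V=\frac{8}{11}(\cos q_y+\cos q_z)$ passes through $1$, so the clean bulk is gapless. Since $2\sqrt{p_1}+p_2=0.84$, we have $n_A>0.037$ even if all bonds are given arbitrary, statistically homogeneous phases.

If $R$ has a kink at $\mu=0$, as it does for the uniform hypercubic lattice, Eq.~\eqref{eq:main} only confines $\nu$ to an interval. This case is exceptional. The block $D_\mu$ is again a checkerboard lattice, with hoppings $e^{\mu}J_{1,x}$ and $e^{-\mu}J_{2,x}$, and a convex function has at most countably many kinks. When the dimerization is tuned in this way, $\nu$ is nondecreasing and equals $R'(\mu)$ for all but countably many $\mu$.

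\subsection{Weakly disordered model}

Criterion \eqref{eq:criterion} covers only a part of the phase diagram. For weak disorder we can treat the whole of it, apart from degenerate cases. We return to a general chiral lattice and write
\beq
D=\bar D+\lambda U .
\enq
Here $\bar D$ is periodic, and the determinant $\Det\bar D({\bf k})$ of its Bloch matrix does not vanish identically. The disorder $U$ is bounded, of range $r$, and translation invariant in distribution. A surface modification, if present, is held fixed. We write $R_\lambda$ and $\nu(\lambda)$ for the quantities defined above. The function $R_0$ is finite, being the integral of the logarithm of the modulus of a nonzero trigonometric polynomial. We assume that $\nu_0=R_0'(0)$ exists.

We call the disorder \emph{independent} if it acts on a periodic set of bonds, at most $p$ per $B$ site, and if the $U(b,a)$ on these bonds are independent real variables in $[-1,1]$ with mean zero and probability density at most $K$. We call the nodes \emph{nondegenerate} if the map ${\bf k}\mapsto\Det\bar D({\bf k})\in\mathbb{C}$ has real rank two at each of its zeros. These are ordinary Dirac points in 2D and nodal lines in 3D. In that case $R_0'(0)$ always exists.

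We obtain three statements, under successively stronger assumptions.

(I) \emph{For every $U$, the signed density converges on average over the disorder strength:}
\beq
\label{eq:average}
\lim_{\lambda\to0^+}\frac1\lambda\int_\lambda^{2\lambda}|\nu(t)-\nu_0|\,dt=0 .
\enq

(II) \emph{For independent disorder, $\nu(\lambda)\to\nu_0$ without averaging. If the nodes are nondegenerate, there is a constant $C$ such that for all small $\lambda>0$}
\beq
\label{eq:rate}
|\nu(\lambda)-\nu_0|\le C\lambda\ln(1/\lambda).
\enq

(III) \emph{Consider the checkerboard lattice of Sec.~II\,A with independent disorder on all bonds and an unmodified surface perpendicular to the $x$-axis. For every $\lambda>0$ at most one sublattice carries zero modes, so that their total density is $n=|\nu(\lambda)|$. The projector $P_\lambda$ onto these modes satisfies}
\beq
\label{eq:projector}
\lim_{\lambda\to0^+}\T\big[(P_\lambda-P_0)^2\big]=0 .
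\enq

To derive (I) and (II), we compare the difference quotients in \eqref{eq:main} with their clean values. With $[y]_+=\max(y,0)$ this gives
\beq
\label{eq:compare}
|\nu(t)-\nu_0|\le\max_\pm\left|\frac{R_0(\pm\mu)-R_0(0)}{\pm\mu}-\nu_0\right|
+\frac{\max_\pm[R_t(\pm\mu)-R_0(\pm\mu)]_+}{\mu}+\frac{[R_0(0)-R_t(0)]_+}{\mu}.
\enq
The last term is the difficult one. The Fuglede-Kadison determinant is in general only upper semicontinuous \cite{Lueck}, since a small number of exponentially small eigenvalues can lower it by a finite amount per site. In Appendix \ref{App:weak} we exclude this by continuing the disorder strength into the complex plane. We show there that, at fixed $\mu$, the last two terms of \eqref{eq:compare} tend to zero, on average over $t\in[\lambda,2\lambda]$ in case (I) and at $t=\lambda$ in case (II). Letting $\mu\to0$ afterwards proves both convergence statements.

For nondegenerate nodes and independent disorder, the same appendix shows that the first term is $O(\mu)$ and that the two numerators are $O(\lambda^2\ln^2(1/\lambda))$, uniformly for small $\mu$. The choice $\mu=\lambda\ln(1/\lambda)$ gives \eqref{eq:rate}. Statement (III) is proved in Appendix \ref{App:location}.

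Thus, wherever Eq.~\eqref{eq:n0} gives $n_0>0$, the weakly disordered lattice has a band at exactly zero energy with nearly the same number of states. Its location is preserved as well. For a bounded covariant observable $O$, the Cauchy-Schwarz inequality gives
\beq
\big|\T(P_\lambda OP_\lambda)-\T(P_0OP_0)\big|\le\|O\|\,(\sqrt n+\sqrt{n_0})\,\T\big[(P_\lambda-P_0)^2\big]^{1/2}.
\enq
We may take for $O$ the projector onto a set of layers or onto a region of the surface Brillouin zone. Hence the depth profile converges to the clean one, and the weight of the flat band outside the region $|V|<1$ tends to zero.

As a special case, $d=2$ with $J_{2,x}=0$ and the other three hoppings equal is graphene with a zigzag edge. Here $V=2\cos q_y$, and (II) gives $\nu=\frac16+O(\lambda\ln(1/\lambda))$ per site of the edge chain. This extends the familiar value of $1/3$ per edge cell to independent bulk hopping disorder.

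\section{Conclusion}

We have extended the flat band criteria of Paananen and Dahm to lattices with bulk hopping disorder, in any dimension and including the gapless phases. The momentum dependent winding number is replaced by the slope of the convex function $R$. For hopping of finite range, the gap, mobility gap, or pseudogap required in Ref.~\cite{SBS} is replaced by the integrability of $\ln|E|$, which we have verified for the checkerboard lattices. We have also shown that weak independent disorder changes the number and the location of the flat band states only slightly, whether or not it turns the bulk into a metal.

The results concern a half-space with exact chiral symmetry. Random on-site energies and trapping potentials are not covered. For correlated or discrete disorder we have proved the weak disorder limit only in the averaged form \eqref{eq:average}. We do not claim that the rate in \eqref{eq:rate} is optimal, and it does not fix the sign of the change, which was found to be positive in the simulations of Ref.~\cite{Silva}.

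The large degeneracy that makes these surfaces attractive for the study of interactions therefore does not depend on perfectly uniform tunneling amplitudes.

\appendix

\section{Determinants in a finite volume}
\label{App:det}

Equation \eqref{eq:volume} is a limit theorem of Szeg\H{o} type; see Ref.~\cite{LiThom} for the corresponding statement on amenable groups. We include the short proof. Put $X=D_\mu D_\mu^\dagger$ and let $s>0$. For each normalized eigenvector $\phi$ of $G_\Lambda(D_\mu)$, Jensen's inequality gives $\ln\langle\phi|X+s^2|\phi\rangle\ge\langle\phi|\ln(X+s^2)|\phi\rangle$. Summing and averaging, we find
\[
\E\ln\Det\big(G_\Lambda(D_\mu)+s^2\big)\ge|\Lambda|\,\tau\big[\ln(X+s^2)\big].
\]
Monotone convergence for $s\to0$ yields the inequality in \eqref{eq:volume}.

The diagonal elements of $(\chi_\Lambda X\chi_\Lambda)^m$ and $X^m$ agree at all sites of $\Lambda$ farther than $2mr$ from its boundary. Hence all moments per unit volume converge. Approximating $\ln(y+s^2)$ uniformly by polynomials, we obtain
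\beq
\label{eq:regular}
\lim_\Lambda\frac{1}{2|\Lambda|}\,\E\ln\Det\big(G_\Lambda(D_\mu)+s^2\big)=\tfrac12\,\tau\big[\ln(X+s^2)\big].
\enq
The right side is an upper bound for $\limsup g(D_\mu,\Lambda)/|\Lambda|$, and it decreases to $R(\mu)$ as $s\to0$. This proves the limit in \eqref{eq:volume}.

By the Cauchy-Binet formula, $\Det G_\Lambda(D_\mu)$ is the sum of the squared moduli of the maximal minors of $\chi_\Lambda D_\mu$. Each term is a nonnegative constant times an exponential of $\mu$. The logarithm of such a sum is convex, so $R$ is convex. In particular $2R(0)\le R(\mu)+R(-\mu)$. As $R<\infty$ everywhere, $R(0)>-\infty$ implies that $R$ is finite.

Finally, $D_\mu D_\mu^\dagger$ and $D_\mu^\dagger D_\mu$ have the same moments per unit volume. For positive powers this is the cyclicity of $\tau$, and for the zeroth power it is the equality of the sublattice densities. They thus have the same density of states. Since $(D^\dagger)_\mu=(D_{-\mu})^\dagger$, the function belonging to $D^\dagger$ is $R(-\mu)$.

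\section{Determinants for weak disorder}
\label{App:weak}

We express the estimates through the clean quantity
\beq
\Delta_\mu(s)=\tfrac12\,\tau\big[\ln(\bar D_\mu\bar D_\mu^\dagger+s^2)\big]-R_0(\mu),
\enq
which decreases to zero as $s\to0$. The use of subharmonicity to bound an averaged logarithm from below goes back to Herman \cite{Herman}, and the exchange of one random variable at a time to Lindeberg \cite{Lindeberg}. The facts from potential theory can be found in Ref.~\cite{Ransford}.

\emph{Upper bounds.} Let $z$ be a complex disorder strength. For independent disorder the average of $U_\mu$ vanishes, and the average of $U_\mu U_\mu^\dagger$ is diagonal with elements at most $pe^{2|\mu|r}$. Since $\ln\Det$ is concave and increasing,
\beq
\label{eq:up1}
g(\bar D_\mu+zU_\mu,\Lambda)\le\tfrac12\,\E\ln\Det\big(G_\Lambda(\bar D_\mu)+p|z|^2e^{2|\mu|r}\big).
\enq
For general $U$ we use $(X+Y)(X+Y)^\dagger\le(1+\lambda)(XX^\dagger+YY^\dagger/\lambda)$. With $\|U_\mu\|$ a deterministic bound on the norm, this gives for $|z|\le4\lambda$
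\beq
\label{eq:up2}
g(\bar D_\mu+zU_\mu,\Lambda)\le\tfrac12\rho\lambda|\Lambda|+\tfrac12\,\E\ln\Det\big(G_\Lambda(\bar D_\mu)+16\lambda\|U_\mu\|^2\big).
\enq
By \eqref{eq:regular} we conclude that $R_t(\mu)\le R_0(\mu)+\delta_\mu$ for $0\le t\le4\lambda$, where
\beq
\label{eq:delta}
\delta_\mu=
\begin{cases}
\Delta_\mu\big(4\sqrt p\,e^{|\mu|r}\lambda\big)&\text{for independent disorder},\\
\tfrac12\rho\lambda+\Delta_\mu\big(4\sqrt\lambda\,\|U_\mu\|\big)&\text{for general }U.
\end{cases}
\enq
In both cases $\delta_\mu\to0$ as $\lambda\to0$, which controls the second term of \eqref{eq:compare}.

For the lower bounds we consider $u(z)=g(\bar D+zU,\Lambda)/|\Lambda|$. By the Cauchy-Binet formula, $\frac12\ln\Det G_\Lambda$ is the logarithm of the Euclidean norm of the vector of maximal minors. This vector is a polynomial in $z$, so $u$ is subharmonic. By \eqref{eq:volume} and the bounds above,
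\beq
\label{eq:u}
u(0)\ge R_0(0),\qquad u(z)\le M_\Lambda\quad\text{for }|z|\le4\lambda,\qquad \lim_\Lambda M_\Lambda=R_0(0)+\delta_0 .
\enq

\emph{Lower bound for general disorder.} Remove the segment $[\lambda,2\lambda]$ from the disc $|z|<4\lambda$. The harmonic measure of this domain, seen from $z=0$, has density at least $c/\lambda$ on the segment. Indeed, the inverse Joukowski map opens the segment into a circle, on which the Poisson kernel is continuous and strictly positive. By scale invariance $c>0$ is an absolute constant. Since $M_\Lambda-u$ is nonnegative and superharmonic,
\[
\frac c\lambda\int_\lambda^{2\lambda}\big[M_\Lambda-u(t)\big]dt\le M_\Lambda-u(0)\le M_\Lambda-R_0(0).
\]
We let $\Lambda$ grow and use Fatou's lemma. Then
\beq
\frac1\lambda\int_\lambda^{2\lambda}\big[R_0(0)-R_t(0)\big]_+dt\le\frac{\delta_0}{c}.
\enq
In particular $R_t(0)$ is finite for almost every $t$, so that \eqref{eq:main} applies. This is the estimate needed for (I).

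\emph{Lower bound for independent disorder.} Let $0<\epsilon<1$, and let $m(\xi)$ be the maximum of $u$ on the ellipse $z=\lambda+\epsilon\lambda\cosh(\xi+i\theta)$, $0\le\theta<2\pi$. By Hadamard's three circles theorem for subharmonic functions, $m$ is convex. The ellipse with $\cosh\xi_0=1/\epsilon$ passes through $z=0$, and $0<\xi_0\le\ln(2/\epsilon)$. The ellipse with $\xi=\xi_0+1$ lies in $|z|\le(1+e)\lambda<4\lambda$. Convexity and \eqref{eq:u} give
\[
m(0)\ge(1+\xi_0)\,m(\xi_0)-\xi_0\,m(\xi_0+1)\ge R_0(0)-\xi_0\big[M_\Lambda-R_0(0)\big].
\]
For $\xi=0$ the ellipse is a real segment. Hence $u(t)=m(0)$ for some real $t$ with $|t-\lambda|\le\epsilon\lambda$.

We now change the disorder strength from $t$ to $\lambda$, one bond at a time. Let $v$ be the random variable of one bond, and fix all the others. The vector of minors has the form $\boldsymbol\alpha+y\boldsymbol\beta$, where $y=tv$ before the change and $y=\lambda v$ after it. If $\boldsymbol\beta=0$ nothing changes. Otherwise let $y=\lambda v_0$ minimize $\|\boldsymbol\alpha+y\boldsymbol\beta\|$ on the real axis. Then $\|\boldsymbol\alpha+\lambda v\boldsymbol\beta\|\ge\lambda\|\boldsymbol\beta\||v-v_0|$, and the triangle inequality gives
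\[
\ln\|\boldsymbol\alpha+tv\boldsymbol\beta\|\le\ln\|\boldsymbol\alpha+\lambda v\boldsymbol\beta\|+\ln\left(1+\frac{\epsilon}{|v-v_0|}\right).
\]
For any $v_0$, the average of the last term is at most $2K\int_0^1\ln(1+\epsilon/y)\,dy\le2K\epsilon\ln(e+e/\epsilon)$. The mean number of bonds to be changed is at most $\rho p|\Lambda|$. Letting $\Lambda$ grow, we obtain
\beq
\label{eq:low}
R_\lambda(0)\ge R_0(0)-\delta_0\ln(2/\epsilon)-2\rho pK\epsilon\ln(e+e/\epsilon).
\enq
Thus $R_\lambda(0)$ is finite. With $\epsilon=\delta_0$ both corrections vanish as $\lambda\to0$, as needed for (II).

\emph{Nondegenerate nodes.} Put $\zeta_\mu({\bf k})=\Det\bar D({\bf k}-i\mu e_x)$, so that $R_0(\mu)$ is the integral of $(2\pi)^{-d}\ln|\zeta_\mu|$ over the Brillouin zone. Near each node and for small $\mu$, the real and imaginary parts of $\zeta_\mu$ can serve as two of the coordinates, and the change of coordinates is smooth in $\mu$. With a partition of unity, $R_0(\mu)$ becomes a smooth function plus finitely many terms $\int\ln|\zeta|\,\varphi(\zeta,\mu)\,d^2\zeta$, with $\varphi$ smooth and compactly supported in $\zeta$. Hence $R_0$ is smooth near $\mu=0$, and the first term of \eqref{eq:compare} is $O(\mu)$.

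Every singular value of the Bloch matrix is at least a constant times $|\zeta_\mu|$. In the same coordinates we therefore find, uniformly for small $\mu$,
\[
\Delta_\mu(s)\le C s^2+C\int_{|\zeta|<1}\ln\left(1+\frac{Cs^2}{|\zeta|^2}\right)d^2\zeta=O\big(s^2\ln(1/s)\big).
\]
For independent disorder this gives $\delta_\mu=O(\lambda^2\ln(1/\lambda))$. With $\epsilon=\lambda^2$, the corrections in \eqref{eq:low} are $O(\lambda^2\ln^2(1/\lambda))$. These are the estimates used for \eqref{eq:rate}.

\section{Sublattice and location of the flat bands}
\label{App:location}

\emph{Sublattice.} The first part of (III) is a random analog of Coburn's lemma on Toeplitz operators \cite{Coburn}. We fix the displacement of the lattice. Call a site active if some square summable zero mode is nonzero there.

We first show that a site $a$ is active with probability zero or one. Vary the hopping $y$ on a single bond $(b',a')$ and fix all the others. Consider the space of square summable $\psi$ that solve all equations except the one at $b'$. On this space the remaining equation is a linear functional $f_y$, affine in $y$. The site $a$ is inactive exactly if the functional $\psi\mapsto\psi(a)$ is a multiple of $f_y$. If this functional is zero, $a$ is inactive for all $y$. If it is nonzero and $a$ is inactive for two values of $y$, then $f_y(\psi)=c(y)\psi(a)$ with a nonzero affine function $c$, and $a$ is inactive for all $y$ with at most one exception. In the remaining case $a$ is active with at most one exception.

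Since $y$ has a continuous distribution, the event that $a$ is active is almost surely unchanged when one bond is resampled, and hence when finitely many are. Kolmogorov's zero-one law proves the claim. The same argument applies to $B$ sites.

Almost surely all hoppings in the $x$-direction are nonzero. A zero mode that vanishes in the first layer then vanishes in all layers, by recursion. All $A$ sites of the first layer are equivalent under translations, and so are all $B$ sites. If both $n_A$ and $n_B$ were positive, every site of the first layer would therefore be active almost surely.

Take a bond $(b,a)$ within that layer. By Fubini's theorem we could fix the other bonds and find two values $y\ne y'$ of $D(b,a)$, together with $\psi$ and $\phi$, such that
\[
D_+(y)\psi=0,\quad\psi(a)\ne0,\qquad D_+(y')^\dagger\phi=0,\quad\phi(b)\ne0 .
\]
But then $0=\langle\phi|D_+(y')-D_+(y)|\psi\rangle=(y'-y)\,\phi(b)^*\psi(a)\ne0$. This contradiction shows that $n_A=0$ or $n_B=0$.

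\emph{Location.} By (II) and \eqref{eq:R0} we have $\nu(\lambda)\to n_0$, and hence $n\to n_0$. For $n_0=0$ this already proves \eqref{eq:projector}. Let $n_0>0$, so that for small $\lambda$ all zero modes lie on sublattice $A$.

We show that their weight cannot escape from the surface as $\lambda\to0$. Fix $\mu,s>0$. For small $\lambda$, Eq.~\eqref{eq:up1} bounds $\gamma_L$ in \eqref{eq:hQ} by a quantity that is independent of $\lambda$. By \eqref{eq:regular} this quantity is $L[R_0(-\mu)+\Delta_{-\mu}(s)]+o(L)$. Using \eqref{eq:low} and $\T(hQ)\le\mu(L+r)\T(\chi_{x\le L}Q)$, we find
\[
\lim_{L\to\infty}\liminf_{\lambda\to0}\T(\chi_{x\le L}Q)\ge\rho r+\frac{R_0(0)-R_0(-\mu)-\Delta_{-\mu}(s)}{\mu}.
\]
The right side tends to $\rho r+n_0$ for $s\to0$ followed by $\mu\to0$. On the other hand, \eqref{eq:index} gives $\T(Q)\le\rho r+\nu(\lambda)$, and this bound tends to the same value. Since $P_\lambda\le Q$, we conclude that
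\beq
\label{eq:tight}
\lim_{L\to\infty}\limsup_{\lambda\to0}\|\chi_{x>L}P_\lambda\|_2=0,\qquad\text{where}\quad\|X\|_2^2=\T(X^\dagger X).
\enq

Let $\Pi_<$ and $\Pi_>$ be the spectral projectors of $(\bar D_+^\dagger\bar D_+)^{1/2}$ for the intervals $(0,\eta)$ and $[\eta,\infty)$. On sublattice $A$ their sum is $1-P_0$. From $\bar D_+P_\lambda=-\lambda U_+P_\lambda$ we get $\|\Pi_>P_\lambda\|_2\le\lambda\|U\|\sqrt n/\eta$. Therefore
\[
\|(1-P_0)P_\lambda\|_2\le\frac{\lambda\|U\|\sqrt n}{\eta}+\|\Pi_<\chi_{x\le L}\|_2+\|\chi_{x>L}P_\lambda\|_2 .
\]
We take $\lambda\to0$, then $\eta\to0$, and then $L\to\infty$. The first term vanishes in the first limit, the second by dominated convergence in the second limit, and the third by \eqref{eq:tight}. Thus
\[
\T\big[(P_\lambda-P_0)^2\big]=n_0-n+2\|(1-P_0)P_\lambda\|_2^2\to0,
\]
which is \eqref{eq:projector}.

\end{document}
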